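# A short proof of the Farb–Wolfson theorem on resultants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb and Wolfson computed the Grothendieck class, point count, Betti numbers and étale cohomology of the variety of $m$-tuples of monic polynomials of degree $d$ with no common root of multiplicity at least $n$. We give a proof of about one page. The complement of this variety is the image of an affine space under the map $(a,g)\mapsto (z-a)^n g$, and one commutative square shows that this map is an isomorphism on compactly supported cohomology. In a separate section we extend the formula for the Grothendieck class to positive characteristic, answering a question of Farb and Wolfson.

## 1. Introduction

Fix $m,n\ge 1$. Let $M_k\cong\mathbb A^k$ be the space of monic polynomials of degree $k$ in $z$, and put $X_d=(M_d)^m\cong \mathbb A^{dm}$. Let
$$P_d=\mathrm{Poly}^{d,m}_n\subset X_d$$
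be the locus of tuples with no common root of multiplicity at least $n$ over an algebraic closure. Write $\mathbb L=[\mathbb A^1]$ in the Grothendieck ring of varieties $K_0(\mathrm{Var}_K)$.

**Theorem 1** (Farb–Wolfson [FW, Theorem 1.2]). *Let $d\ge n$, and put*
$$N=dm,\qquad e=(d-n)m+1.$$
*Let $q$ be a prime power and $\ell\nmid q$ a prime.*

1. *If $\operatorname{char}K=0$, then $[P_d]=\mathbb L^N-\mathbb L^e$ in $K_0(\mathrm{Var}_K)$. Also $|P_d(\mathbb F_q)|=q^N-q^e$.*

2. *If $mn>1$, then $b_i(P_d(\mathbb C))=1$ for $i=0$ and $i=2mn-3$, and all other Betti numbers vanish.*

3. *There is an isomorphism of graded vector spaces*
$$H^*_{\text{ét},c}(P_{d,\overline{\mathbb F}_q};\mathbb Q_\ell)\otimes_{\mathbb Q_\ell}\mathbb C\cong H^*_c(P_d(\mathbb C);\mathbb C).$$

4. *If $mn>1$, then as Galois representations*
$$H^i_{\text{ét},c}(P_{d,\overline{\mathbb F}_q};\mathbb Q_\ell)\cong\begin{cases}\mathbb Q_\ell(-e)& i=2e+1,\\ \mathbb Q_\ell(-N)& i=2N,\\ 0&\text{otherwise.}\end{cases}$$

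The condition $mn>1$ is not printed in [FW], but (2) and (4) require it: when $m=n=1$, the variety $P_d$ is empty.

### Previous proofs

Over $\mathbb C$, the cases $m=1$ and $n=1$ go back to Arnold [A], Segal [S], Cohen–Cohen–Mann–Milgram [CCMM] and Vassiliev [V]. Kozlov [K] reproved Arnold's computation combinatorially.

Farb and Wolfson stratify $X_d$ by the degree of the largest common $n$-th power, and obtain (1) by solving a recursion. For (2) they use the non-algebraic maps that "bring zeros in from infinity", in a nested induction on the degree and the stratum, with a separate case for $n\mid d$. For (3) they use transfer, Artin's comparison theorem and the Björner–Ekedahl theorem on subspace arrangements. For (4) they use the trace formula.

Farb–Wolfson–Wood [FWW] extended this induction to $0$-cycles in Euclidean spaces. Kozlowski–Yamaguchi [KY] studied the homotopy type of $P_d(\mathbb C)$. Ho [H] treated more general spaces using factorization homology and Koszul duality.

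The simplest earlier proof of (2)–(4) that I know is Banerjee's [B, Theorem 1 and Example 2 of the introduction]; see also Das–Howe [DH]. It uses the semisimplicial space formed by all the products $(\mathbb A^1)^r\times X_{d-rn}$, with their symmetric group actions. A resolution by sign-isotypic sheaves gives a spectral sequence with columns $\wedge^rH_c^*(\mathbb A^1)\otimes H_c^*(X_{d-rn})$, which vanish for $r\ge2$.

### What is new

We show directly that the single map
$$\mu\colon M_1\times X_{d-n}\longrightarrow X_d\setminus P_d,\qquad (u,g)\longmapsto u^ng,$$
is an isomorphism on compactly supported cohomology. The reason is that, over each stratum and up to homeomorphism, $\mu$ is the product of an identity map with a finite map between two affine spaces.

The proof needs no semisimplicial space, sheaf resolution, group action or spectral sequence. It also needs no stabilization map, induction on $d$, comparison theorem or trace formula. The argument is the same in singular and étale cohomology, and the same square gives (1) without a recursion.

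The stratification is that of [A, S, FW], and we prove what we need about it. The groups $H_c^*(X_d\setminus P_d)$ are computed in [FW], and the statement about $\mu$ is implicit in Banerjee's spectral sequence. Farb and Wolfson also use the degree of $M_1\times M_{k-1}\to M_k$, in one boundary case of their induction (Step 5b). Our observation is that $\mu$ lets this degree argument handle every stratum, so that it replaces the rest of the proof.

Section 2 contains the whole proof of Theorem 1. Section 3, which is not needed for it, proves the following supplement. It answers [FW, Question 1.5] and, to my knowledge, is new.

**Theorem 2.** *For $d\ge n$, the equality $[P_d]=\mathbb L^N-\mathbb L^e$ holds in $K_0(\mathrm{Var}_K)$ for every field $K$.*

## 2. Proof of Theorem 1

Let $K$ be a finite field or a field of characteristic $0$. Varieties are reduced, separated and of finite type, and subvarieties carry the reduced structure. Let $H_c^*(X)$ denote either $H^*_{\text{ét},c}(X_{\overline K};\mathbb Q_\ell)$ with its Galois action or, when $K=\mathbb C$, the singular cohomology $H^*_c(X(\mathbb C);\mathbb C)$. Write $\Lambda$ for the coefficient field, and ignore Tate twists in the singular case.

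Call a finite morphism an *equivalence* if pullback along it is an isomorphism on $H_c^*$. We use three textbook facts. For the étale versions see [SGA4, VIII §1, XVII §§5–6, XVIII §2].

**(A)** A closed subvariety $Z\subset X$ gives a long exact sequence
$$\cdots\to H^i_c(X\setminus Z)\to H^i_c(X)\to H^i_c(Z)\to H_c^{i+1}(X\setminus Z)\to\cdots,$$
natural under pullback by finite morphisms. So, by the five lemma, a finite morphism to $X$ that is an equivalence over $Z$ and over $X\setminus Z$ is an equivalence.

**(B)** A finite morphism that is bijective on $\overline K$-points is an equivalence. Indeed it is a universal homeomorphism, and over $\mathbb C$ it is a homeomorphism in the classical topology.

**(C)** $H_c^*(\mathbb A^k)$ is $\Lambda(-k)$, placed in degree $2k$. A finite surjection $\pi\colon\mathbb A^k\to\mathbb A^k$ acts on it as multiplication by $\deg\pi$. Since $\Lambda$ has characteristic $0$, the map $\pi$ is an equivalence. By the Künneth formula, so is $\pi\times\mathrm{id}_Y$ for every variety $Y$.

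### The strata

For a polynomial $h$ and a tuple $g$, write $hg=(hg_1,\dots,hg_m)$. Every $f\in X_d(\overline K)$ is uniquely of the form $h^ng$ with $h$ monic and $g\in P_{d-n\deg h}(\overline K)$. Explicitly,
$$\operatorname{ord}_a h=\Big\lfloor \tfrac1n\min_i\operatorname{ord}_a f_i\Big\rfloor\qquad(a\in\overline K).$$
Call $\deg h$ the *depth* of $f$. For every monic $u$, this formula gives
$$\operatorname{depth}(u^nf)=\deg u+\operatorname{depth}(f).\tag{2.1}$$

For $0\le k\le d/n$, consider the morphism
$$M_k\times X_{d-kn}\to X_d,\qquad (h,g)\mapsto h^ng.$$
It is finite. Indeed, the coefficients of a monic factor of $f_i$ are polynomials in the roots of $f_i$, so they are integral over the coefficients of $f_i$. Its image, the locus $R_{d,k}$ of depth at least $k$, is therefore closed.

Let $S_{d,k}=R_{d,k}\setminus R_{d,k+1}$ be the locus of depth exactly $k$, where $R_{d,k}=\emptyset$ for $k>d/n$. By (2.1), the preimage of $S_{d,k}$ is $M_k\times P_{d-kn}$. Hence the restriction
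$$\sigma_{d,k}\colon M_k\times P_{d-kn}\to S_{d,k}$$
is finite. It is bijective on $\overline K$-points by the unique factorization above.

### The square

Put $R=R_{d,1}=X_d\setminus P_d$, and note that $M_1\times X_{d-n}\cong\mathbb A^e$.

**Proposition 3.** *The finite morphism $\mu\colon M_1\times X_{d-n}\to R$, $(u,g)\mapsto u^ng$, is an equivalence.*

*Proof.* Let $1\le k\le d/n$. By (2.1), we have $\mu^{-1}(S_{d,k})=M_1\times S_{d-n,k-1}$. Let $\pi\colon M_1\times M_{k-1}\to M_k$ be multiplication, which is a finite surjection $\mathbb A^k\to\mathbb A^k$. Since $u^n(h^ng)=(uh)^ng$, the following square commutes:
$$
\begin{array}{ccc}
M_1\times M_{k-1}\times P_{d-kn}&\xrightarrow{\ \mathrm{id}\times\sigma_{d-n,k-1}\ }&M_1\times S_{d-n,k-1}\\[4pt]
{\scriptstyle \pi\times \mathrm{id}}\Big\downarrow&&\Big\downarrow{\scriptstyle\mu}\\[4pt]
M_k\times P_{d-kn}&\xrightarrow{\qquad\sigma_{d,k}\qquad}&S_{d,k}.
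\end{array}\tag{2.2}
$$
The horizontal maps are equivalences by (B), and the left map is one by (C). So $\mu$ is an equivalence over each $S_{d,k}$. Applying (A) along the finite closed filtration $R=R_{d,1}\supset R_{d,2}\supset\cdots\supset\emptyset$ shows that $\mu$ is an equivalence. ∎

### Parts (2), (3) and (4)

If $mn=1$, then $P_d$ is empty and (3) is trivial. Suppose $mn>1$, so that $N-e=mn-1>0$.

By Proposition 3, $H_c^*(R)$ is $\Lambda(-e)$ in degree $2e$. This identification respects the Galois action because $\mu$ is defined over $K$. Also, $H_c^*(X_d)$ is $\Lambda(-N)$ in degree $2N\ne2e$. So the restriction $H_c^*(X_d)\to H_c^*(R)$ is zero, and the sequence in (A) gives
$$H_c^{2e+1}(P_d)\cong\Lambda(-e),\qquad H_c^{2N}(P_d)\cong\Lambda(-N),$$
with all other groups zero.

For $K=\mathbb F_q$ this is (4). For $K=\mathbb C$, Poincaré duality on the open set $P_d(\mathbb C)\subset\mathbb C^N$ gives (2), since $2N-(2e+1)=2mn-3$. The étale and singular groups have the same dimension in every degree, which gives (3).

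### Part (1)

In characteristic $0$, a morphism that is bijective on $\overline K$-points is an isomorphism over a dense open subset of its target. By Noetherian induction, its source and target have the same class in $K_0(\mathrm{Var}_K)$. Applying this standard fact to the two rows of (2.2) gives
$$[S_{d,k}]=\mathbb L^k[P_{d-kn}]=\mathbb L\,[S_{d-n,k-1}].$$
Summing over $1\le k\le d/n$ gives $[R]=\mathbb L\,[X_{d-n}]=\mathbb L^e$. Hence $[P_d]=\mathbb L^N-\mathbb L^e$.

Over $\mathbb F_q$, the rows of (2.2) are Frobenius-equivariant bijections on $\overline{\mathbb F}_q$-points, so they are bijections on $\mathbb F_q$-points. The same sum gives $|P_d(\mathbb F_q)|=q^N-q^e$. This completes the proof of Theorem 1. ∎

## 3. Supplement: the Grothendieck class in characteristic $p$

In characteristic $p$ the maps $\sigma_{d,k}$ can be inseparable. For example, when $m=1$ and $n=p=2$, the map $\sigma_{2,1}$ is $z+a\mapsto z^2+a^2$. This is why the corrigendum to [FW] assumes characteristic $0$, and why the errata to [VW] pass to a quotient of the Grothendieck ring. We avoid the problem by stratifying by all root multiplicities, as in [VW], and allowing Frobenius twists in the induction.

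By Theorem 1 and extension of scalars, it suffices to prove Theorem 2 for $K=\mathbb F_p$. It is then enough to show that $[P_d]$ is *some* polynomial in $\mathbb L$ with integer coefficients, because the point counts over all $\mathbb F_{p^r}$ determine that polynomial.

A constructible subset of a variety has a class, obtained by cutting it into locally closed pieces. We use the following standard criterion.

**Lemma 4.** *Let $\phi\colon Y\to X$ be a morphism of $\mathbb F_p$-varieties with (constructible) image $T$. If $Y(E)\to T(E)$ is bijective for every field $E\supset\mathbb F_p$, then $[Y]=[T]$.*

*Proof.* By cutting $T$ into locally closed pieces, we may assume $T=X\neq\emptyset$. The generic point of a component of $X$ lifts to $Y$ over its own residue field. So $\phi$ has a section over a nonempty open set $U\subset X$. This section is a closed immersion $U\to\phi^{-1}(U)$, and it is surjective because $\phi$ is injective on field-valued points. Since $Y$ is reduced, it is an isomorphism. Now apply Noetherian induction to $X\setminus U$. ∎

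For a polynomial $u$, let $Fu$ be obtained by raising its coefficients to the $p$-th power. Then $F\colon M_k\to M_k$ is a morphism, and
$$u(z)^{p^j}=(F^ju)(z^{p^j}).\tag{3.1}$$
Over an algebraically closed field $\Omega\supset\mathbb F_p$, the operation $F$ is invertible and raises roots to the $p$-th power.

Let $I$ be a finite set and let $\delta,a\in\mathbb Z_{\ge0}^I$. We write $|\delta|=\sum_i\delta_i$, and likewise for other vectors. Put $A_\delta=\prod_iM_{\delta_i}\cong\mathbb A^{|\delta|}$, and let
$$C(\delta,a)\subset A_\delta$$
be the locus of tuples $u$ for which $\prod_iF^{-a_i}u_i$ has distinct roots. This locus is open: for any $c\ge\max_i a_i$, it is where the discriminant of $\prod_iF^{c-a_i}u_i$ is nonzero.

Every $u\in A_\delta(\Omega)$ has a unique expression
$$u_i=\prod_{w\in\mathbb Z_{\ge0}^I\setminus\{0\}}(F^{a_i}s_w)^{w_i}\qquad(i\in I),\tag{3.2}$$
where the $s_w$ are monic, almost all equal to $1$, and $\prod_ws_w$ has distinct roots. Namely, the roots of $s_w$ are the $x\in\Omega$ such that $x^{p^{a_i}}$ has multiplicity exactly $w_i$ in $u_i$ for every $i$.

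Call $\tau=(\deg s_w)_w$ the *type* of $u$. Only finitely many types occur. Since $|\delta|=\sum_w|w|\tau_w$, we have $|\tau|\le|\delta|$, with equality exactly when $u\in C(\delta,a)$.

**Lemma 5.** *Let $\tau$ be a type that occurs, regarded as a vector indexed by its finite support $W$. The locus $T_\tau\subset A_\delta$ of type $\tau$ is constructible, and $[T_\tau]=[C(\tau,b)]$ for some $b\in\mathbb Z_{\ge0}^W$.*

*Proof.* Let $v$ be the $p$-adic valuation. For $w\in W$ put
$$b_w=\min\{a_i+v(w_i): w_i\ne0\},\qquad t_w=F^{b_w}s_w.$$
This substitution identifies the families $(s_w)$ of type $\tau$ with the points $t\in C(\tau,b)(\Omega)$. If $w_i\neq0$ and $j=v(w_i)$, then (3.1) gives
$$(F^{a_i}s_w)^{w_i}=\Big((F^{\,a_i+j-b_w}t_w)(z^{p^j})\Big)^{w_i/p^j}.$$
The exponent $a_i+j-b_w$ is nonnegative, so (3.2) defines a morphism $C(\tau,b)\to A_\delta$ over $\mathbb F_p$. For every $\Omega$, it maps $\Omega$-points bijectively onto the tuples of type $\tau$. In particular $T_\tau$ is its image, and so is constructible.

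Let $E\supset\mathbb F_p$ be a field, let $u\in T_\tau(E)$, and let $t$ be the unique preimage of $u$ over $\Omega=\overline E$. By Lemma 4, it remains to show that $t$ is defined over $E$. By uniqueness, $t$ is fixed by $\operatorname{Aut}(\Omega/E)$. It therefore suffices to show that the roots of each $t_w$ are separable over $E$.

These roots are the elements $x^{p^{b_w}}$ with $s_w(x)=0$. Choose $i$ with $b_w=a_i+v(w_i)$. Then $y=x^{p^{a_i}}$ is a root of $u_i\in E[z]$ of multiplicity exactly $w_i$. The minimal polynomial of $y$ over $E$ has the form $Q(z^{p^r})$ with $Q$ separable, and it has $y$ as a root of multiplicity $p^r$. Factoring $u_i$ over $E$ shows that $p^r\mid w_i$. Hence
$$x^{p^{b_w}}=y^{p^{v(w_i)}}$$
is a power of the separable element $y^{p^r}$, and so is separable. ∎

*Proof of Theorem 2.* Decomposing $A_\delta$ by type gives
$$[C(\delta,a)]=\mathbb L^{|\delta|}-\sum_{|\tau|<|\delta|}[T_\tau].$$
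We induct on $|\delta|$, for all $I$ and $a$ at once; the sum is empty when $|\delta|=0$. Lemma 5 then shows that every $[C(\delta,a)]$, and hence every $[T_\tau]$, lies in $\mathbb Z[\mathbb L]$.

Now take $I=\{1,\dots,m\}$, $\delta=(d,\dots,d)$ and $a=0$. Then $P_d$ is the disjoint union of those $T_\tau$ for which $\tau_w=0$ whenever $\min_iw_i\ge n$. So $[P_d]\in\mathbb Z[\mathbb L]$, as required. ∎

In particular, over every field and for $d,n\ge1$, the space of based rational maps $\mathrm{Rat}^*_{d,n}=\mathrm{Poly}_1^{d,n+1}$ has the same class as $\mathrm{Poly}_{n+1}^{d(n+1),1}$, namely $\mathbb L^{d(n+1)}-\mathbb L^{(d-1)(n+1)+1}$. This is the other equality asked for in [FW, Question 1.5].

## References

[A] V. I. Arnold, *On some topological invariants of algebraic functions*, Trans. Moscow Math. Soc. 21 (1970), 30–52.

[B] O. Banerjee, *Filtration of cohomology via symmetric semisimplicial spaces*, arXiv:1909.00458.

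[CCMM] F. R. Cohen, R. L. Cohen, B. M. Mann and R. J. Milgram, *The topology of rational functions and divisors of surfaces*, Acta Math. 166 (1991), 163–221.

[DH] R. Das and S. Howe, *Cohomological and motivic inclusion-exclusion*, arXiv:2204.04165.

[FW] B. Farb and J. Wolfson, *Topology and arithmetic of resultants, I*, New York J. Math. 22 (2016), 801–821; corrigendum, ibid. 25 (2019), 195–197. Numbering follows the corrected version, arXiv:1506.02713.

[FWW] B. Farb, J. Wolfson and M. M. Wood, *Coincidences of homological densities, predicted by arithmetic*, arXiv:1611.04563.

[H] Q. P. Ho, *Homological stability and densities of generalized configuration spaces*, arXiv:1802.07948.

[K] D. N. Kozlov, *Rational homology of spaces of complex monic polynomials with multiple roots*, arXiv:math/0111167.

[KY] A. Kozlowski and K. Yamaguchi, *The homotopy type of spaces of resultants of bounded multiplicity*, arXiv:1612.06793.

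[S] G. Segal, *The topology of spaces of rational functions*, Acta Math. 143 (1979), 39–72.

[SGA4] M. Artin, A. Grothendieck and J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Math. 269, 270, 305, Springer, 1972–73.

[V] V. A. Vassiliev, *Complements of Discriminants of Smooth Maps: Topology and Applications*, Transl. Math. Monogr. 98, Amer. Math. Soc., 1992.

[VW] R. Vakil and M. M. Wood, *Discriminants in the Grothendieck ring*, Duke Math. J. 164 (2015), 1139–1185, and the authors' *Errata to "Discriminants in the Grothendieck ring"*.
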